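\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Om}{\Omega}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\vf}{\varphi}
\newcommand{\WX}{W^{1,p}_X}
\newcommand{\toX}{\xrightarrow{\,X\,}}
\DeclareMathOperator{\diver}{div}

\title[A direct proof of $\Gamma$-compactness]
{$\Gamma$-compactness for functionals depending on vector fields: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X=(X_1,\dots,X_m)$ be Lipschitz vector fields on a bounded open subset of
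$\R^n$. Maione, Pinamonti and Serra Cassano proved that the convex integral
functionals with $p$-growth in $Xu$ form a compact class for
$\Gamma$-convergence in $L^p$. We give a short proof, which uses neither the
localization method nor a Euclidean integral representation, and does not need
the fields to be linearly independent. One of its lemmas also leads to a direct
proof of their integral representation theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded open set, let $\mA$ be the family of its open
subsets and let $1<p<\infty$. This note concerns $\Gamma$-limits in $L^p(\Om)$
of the functionals $F_f:L^p(\Om)\times\mA\to[0,\infty]$ given by
\begin{equation}\label{Ff}
F_f(u,A):=
\begin{cases}
\int_A f(x,Xu(x))\,dx&\text{if }u|_A\in\WX(A),\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}
Here $X=(X_1,\dots,X_m)$, where
\[
X_j=\sum_{i=1}^n c_{ji}(x)\,\partial_i,\qquad j=1,\dots,m,
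\]
and the matrix $C(x)=[c_{ji}(x)]$ is Lipschitz continuous on $\Om$. Fix
$0<c_0\le c_1$. As in \cite{MPSC}, the integrand $f:\Om\times\R^m\to[0,\infty]$
is taken in the class $I_{m,p}(\Om,c_0,c_1)$ defined by three conditions:
\begin{itemize}
\item[($I_1$)] $f(\cdot,\eta)$ is a Borel function for all $\eta\in\R^m$;
\item[($I_2$)] $f(x,\cdot)$ is convex for a.e.\ $x\in\Om$;
\item[($I_3$)] $c_0|\eta|^p\le f(x,\eta)\le c_1(1+|\eta|^p)$ for a.e.\
$x\in\Om$ and all $\eta\in\R^m$.
\end{itemize}

Maione, Pinamonti and Serra Cassano \cite{MPSC} obtained two theorems under the
\emph{linear independence condition} (LIC), which asks that
$X_1(x),\dots,X_m(x)$ be linearly independent outside a closed null set.
\begin{itemize}
\item \emph{Integral representation.} A lower semicontinuous local functional
which is a measure, is unchanged by adding constants and has $p$-growth in $Xu$
is the integral of a convex function of $Xu$ (Theorem \ref{repr} below).
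\item \emph{$\Gamma$-compactness.} Every sequence $(f_h)_h$ in
$I_{m,p}(\Om,c_0,c_1)$ has a subsequence along which $F_{f_h}(\cdot,A)$
$\Gamma$-converges to $F_f(\cdot,A)$ for all $A\in\mA$, with $f$ in the same
class (Theorem \ref{main} below).
\end{itemize}
Our main purpose is a simple proof of the second theorem. We also reprove the
first, but the second will no longer depend on it. We never assume (LIC).

The proof of compactness in \cite{MPSC} starts from the localization method,
that is, $\bar\Gamma$-convergence, the fundamental estimate and the De
Giorgi--Letta criterion \cite[Chapters 14--19]{DM}. The representation theorem
of Buttazzo and Dal Maso (\cite{BDM2}, \cite[Theorem 20.1]{DM}) then gives an
integrand depending on $Du$. A right inverse of $C(x)$ turns it into a function
of $Xu$, and smooth approximation extends the formula to $\WX$. Verzellesi
\cite{V1} removed (LIC) by using the Moore--Penrose pseudo-inverse of $C(x)$,
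keeping the rest of this scheme. The reason for the Euclidean detour is that
there may be too few functions with constant $X$-gradient from which to read
off $f(x,\eta)$; see \cite[Section 2.3]{MPSC}.

We avoid this obstacle by letting the energies act on \emph{all} fields
$w\in L^p(\Om;\R^m)$, the constant ones included. We give this space a weak
norm, in which $Xv$ is small whenever $v$ is small in $L^p$. The argument then
has three steps.

\smallskip
\noindent{\bf 1st step.} By convexity, a recovery sequence at $w$ for the total
energy is also optimal for the energy weighted by any cut-off function. Its
energy densities converge, as measures, to a function $Tw$.

\smallskip
\noindent{\bf 2nd step.} The operator $T$ is convex and
$0\le Tw\le c_1(1+|w|^p)$. These two properties alone force $Tw=f(\cdot,w)$.

\smallskip
\noindent{\bf 3rd step.} The choice $w=Xu$ gives both $\Gamma$-convergence
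inequalities on every open set.

\smallskip
The complete proof consists of Lemma \ref{norm}, Lemma \ref{operator} and
Section \ref{secmain}. Apart from basic measure theory and weak compactness in
$L^p$, it quotes only the compactness of $\Gamma$-convergence on separable
metric spaces, which is a diagonal argument. None of the tools of the scheme
described above is needed.

Several of our ingredients have antecedents. Dal Maso, Ferreira and Fonseca
\cite{DFF} treat functionals under a differential constraint by first taking
unconstrained $\Gamma$-limits in a weak norm adapted to the operator; see also
Ansini, Dal Maso and Zeppieri \cite{ADZ}. Our norm follows that idea. Limits of
the energy densities of recovery sequences are familiar in homogenization (see,
e.g., \cite{BC}). Joining competitors by a convex combination, with a weight
kept below $1$ to absorb the error, is a classical device for convex
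functionals (cf.\ \cite{CDA,DM}). Lemma \ref{operator} is an elementary convex
counterpart of the characterization of Nemytskii operators in \cite{BDM1}, and
Section \ref{secrepr} uses a variant of the zig-zag construction of
\cite[Lemma 20.2]{DM}. What we contribute is the way these ideas are combined;
that (LIC) can be dropped is due to \cite{V1}. For integrands depending also on
$u$ and for varying vector fields, which we do not treat, see
\cite{EPV,EV,MPV} and the survey \cite{V2}.

\section{Vector fields and the associated function spaces}

\subsection{Notation and basic facts}
We write $\bL:=L^p(\Om;\R^m)$, we denote $L^p$-norms on $\Om$ by
$\|\cdot\|_p$, and we regard vectors of $\R^m$ as constant elements of $\bL$.
For $A\in\mA$ we use the set of cut-off functions
\[
\Phi(A):=\{\vf\in C^\infty_c(A):\ 0\le\vf<1\}.
\]
Each of them has $\max\vf<1$, and $\Phi(A)$ contains a sequence converging
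pointwise to $1$ on $A$. An inequality between Radon measures on $\Om$ holds as
soon as it holds against all $\vf\in\Phi(\Om)$.

A function $u\in L^p(A)$ belongs to $\WX(A)$ if there is $Xu\in L^p(A;\R^m)$
with
\begin{equation}\label{parts}
\int_A\langle Xu,\psi\rangle\,dx=-\int_A u\,\diver(C^T\psi)\,dx
\qquad\forall\,\psi\in C^\infty_c(A;\R^m).
\end{equation}
This space is normed by $\|u\|_{L^p(A)}+\|Xu\|_{L^p(A)}$, and
$W^{1,p}_{X;\rm loc}(A)$ is its local version. If
$u\in W^{1,1}_{\rm loc}(A)$, then \eqref{parts} holds with $Xu=C\,Du$. Two
facts follow at once from the definition.
\begin{itemize}
\item[($W_1$)] If $u\in W^{1,p}_{X;\rm loc}(A)$ and $\vf\in C^\infty_c(A)$,
then $\vf u$, extended by zero, is in $\WX(\Om)$, and
$X(\vf u)=\vf Xu+uX\vf$.
\item[($W_2$)] If $u_h\in\WX(A)$, $u_h\to u$ in $L^p(A)$ and $(Xu_h)_h$ is
bounded in $L^p(A;\R^m)$, then $u\in\WX(A)$.
\end{itemize}
For ($W_1$), test \eqref{parts} with $\vf\psi$. For ($W_2$), pass to the limit
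in \eqref{parts} along a weakly convergent subsequence of $(Xu_h)_h$.

\subsection{A weak norm depending on the vector fields}

\begin{defi}\label{defnorm}
For $z\in\bL$ let
\[
\|z\|_X:=\inf\big\{\|z-Xv\|_p+\|v\|_p:\ v\in\WX(\Om)\big\}.
\]
We write $z_h\toX z$ if $\|z_h-z\|_X\to0$.
\end{defi}

\begin{lem}\label{norm}
$(\bL,\|\cdot\|_X)$ is a separable normed space. Moreover:
\begin{itemize}
\item[(i)] $\|Xv\|_X\le\|v\|_p$ for all $v\in\WX(\Om)$;
\item[(ii)] if $z_h\toX0$, then $\vf z_h\toX0$ for all
$\vf\in C^\infty_c(\Om)$;
\item[(iii)] if $z_h\toX0$, then $z_h\to0$ in the sense of distributions.
\end{itemize}
\end{lem}

\begin{proof}
Clearly $\|\cdot\|_X$ is a seminorm satisfying (i), and $z_h\toX0$ means that
$z_h=Xv_h+r_h$ with $v_h\in\WX(\Om)$ and $\|v_h\|_p+\|r_h\|_p\to0$. Thus (iii)
follows from \eqref{parts}, and (ii) from
\[
\vf z_h=X(\vf v_h)+(\vf r_h-v_hX\vf).
\]
By (iii), the seminorm is a norm. The space is separable because
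$\|\cdot\|_X\le\|\cdot\|_p$.
\end{proof}

\subsection{Density of smooth functions}
The next theorem is due to Franchi, Serapioni and Serra Cassano \cite{FSSC} and
to Garofalo and Nhieu \cite{GN}. We need it only in Section \ref{secrepr} and
Remark \ref{smooth}.

\begin{teo}\label{MS}
For every $A\in\mA$, the space $C^1(A)\cap\WX(A)$ is dense in $\WX(A)$.
\end{teo}

\section{Characterization of integral functionals}

In this section $g(x,\eta):=a(x)+b|\eta|^p$, where $a:\Om\to[0,\infty)$ is
locally integrable and $b>0$.

\subsection{Convex operators}
An operator $T$ from a vector space to $L^1_{\rm loc}(\Om)$ is called
\emph{convex} if, for all $w,z$ and all $t\in[0,1]$,
\[
T\big((1-t)w+tz\big)\le(1-t)\,Tw+t\,Tz\qquad\text{a.e.\ in }\Om.
\]

\begin{lem}\label{operator}
Let $T:\bL\to L^1_{\rm loc}(\Om)$ be convex, with $0\le Tw\le g(\cdot,w)$ a.e.\
for every $w\in\bL$. Then there is a Borel function $f$ on $\Om\times\R^m$,
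convex in the second variable and with $0\le f\le g$, such that
$Tw=f(\cdot,w)$ a.e.\ for every $w\in\bL$.
\end{lem}

\begin{proof}
Let $w,z\in\bL$ and $0<t\le1$. Since $w=(1-t)z+t\big(z+\frac{w-z}t\big)$, we
have $Tw\le Tz+t\,g\big(\cdot,z+\frac{w-z}t\big)$. Together with the same
inequality for $w$ and $z$ exchanged, this gives
\begin{equation}\label{cont}
|Tw-Tz|\le t\,\big(a+b\,(|z|+2)^p\big)\qquad\text{a.e.\ on }\{|w-z|\le t\}.
\end{equation}

Choose Borel representatives of $Tq$ for $q\in\Q^m$. Outside one Borel null set
$N$, the hypotheses on $T$ and \eqref{cont} hold for all $w,z\in\Q^m$ and all
rational $t$. For $x\notin N$, the map $q\mapsto Tq(x)$ is therefore uniformly
continuous on bounded subsets of $\Q^m$. Its continuous extension $f(x,\cdot)$
to $\R^m$ is convex and lies between $0$ and $g(x,\cdot)$. Set $f(x,\cdot):=0$
for $x\in N$. Then $f$ is Borel in $x$ and continuous in $\eta$, hence Borel.

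Now fix $w\in\bL$. For a.e.\ $x$, \eqref{cont} applies simultaneously to all
$z\in\Q^m$ and all $t=1/k$. Choosing $q_k\in\Q^m$ with $|w(x)-q_k|\le1/k$, we
obtain $Tw(x)=\lim_kf(x,q_k)=f(x,w(x))$.
\end{proof}

\subsection{Integral representation of local functionals}\label{secrepr}
The following is \cite[Theorem 3.12]{MPSC}, without (LIC). It is not used in
Section \ref{secgamma}, to which the reader may pass directly.

\begin{teo}\label{repr}
Suppose that $F:L^p(\Om)\times\mA\to[0,\infty]$ satisfies, for all
$u,v\in L^p(\Om)$ and $A\in\mA$:
\begin{itemize}
\item[(a)] $F(u,A)=F(v,A)$ if $u=v$ a.e.\ in $A$;
\item[(b)] $F(u,\cdot)$ is the restriction to $\mA$ of a Borel measure;
\item[(c)] $F(\cdot,A)$ is lower semicontinuous on $L^p(\Om)$;
\item[(d)] $F(u+c,A)=F(u,A)$ for all $c\in\R$;
\item[(e)] $F(u,A)\le\int_Ag(x,Xu)\,dx$ if $u|_A\in C^1(A)$.
\end{itemize}
Then there is a Borel function $f$ on $\Om\times\R^m$, convex in the second
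variable and with $0\le f\le g$, such that
\[
F(u,A)=\int_Af(x,Xu)\,dx
\]
whenever $u\in L^p(\Om)$, $A\in\mA$ and $u|_A\in W^{1,p}_{X;\rm loc}(A)$.
\end{teo}

\begin{proof}
Put $W:=\WX(\Om)$ and $V:=C^1(\Om)\cap W$. By (c) and Theorem \ref{MS}, the
bound in (e) holds for all $u\in W$ and $A\Subset\Om$. By (b) and the
Radon--Nikodym theorem, each $u\in W$ thus has a density $Su$ with
\[
F(u,A)=\int_ASu\,dx\quad\forall\,A\in\mA,\qquad 0\le Su\le g(\cdot,Xu).
\]
By (a) and (d), $Su=Sv$ a.e.\ on any open set where $u-v$ is constant.

\smallskip
\noindent{\bf 1st step.} We show that $S$ is convex on $W$. It suffices to
prove that
\begin{equation}\label{convF}
F(u+tv,A)\le(1-t)F(u,A)+tF(u+v,A)
\end{equation}
for $u,v\in W$, $0<t<1$ and open $A\Subset\Om$.

Assume first that $v\in V$. Let $\chi$ be the characteristic function of
$\Z+(0,t)$, let $\theta(r):=\int_0^r\chi$, and put
\[
u_{k,s}:=u+\tfrac1k\,\theta(kv+s),\qquad k=1,2,\dots,\quad 0<s<1.
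\]
Since $|\theta(r)-tr|\le1$, we have $|u_{k,s}-u-tv|\le2/k$. Only countably many
level sets of $v$ have positive measure. Hence, for $s$ outside a countable set
and for every $k$, almost all of $\Om$ is covered by the open sets
\[
\{j<kv+s<j+t\}\quad\text{and}\quad\{j+t<kv+s<j+1\},\qquad j\in\Z.
\]
On those of the first kind $u_{k,s}-(u+v)$ is constant, and on those of the
second kind $u_{k,s}-u$ is constant. In particular, the locally Lipschitz
function $u_{k,s}-u$ has $X$-gradient $\chi(kv+s)Xv$. So $u_{k,s}\in W$ and
\[
F(u_{k,s},A)=\int_A\Big[\big(1-\chi(kv+s)\big)\,Su+\chi(kv+s)\,S(u+v)\Big]dx.
\]
By Fubini's theorem, the mean of this expression over $s\in(0,1)$ is the
right-hand side of \eqref{convF}. As $k\to\infty$, (c) and Fatou's lemma give
\eqref{convF}.

Applying this to $v/t$, we find, for $u\in W$ and $v\in V$,
\[
F(u+v,A)\le F(u,A)+t\int_Ag(x,Xu+Xv/t)\,dx.
\]
By (c) and Theorem \ref{MS}, this inequality extends to all $v\in W$. Letting
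$v\to0$ in $W$ and then $t\to0$, we see that $F(\cdot,A)$ is upper
semicontinuous on $W$. By (c) it is continuous on $W$, so \eqref{convF} extends
to all $v\in W$ by density.

\smallskip
\noindent{\bf 2nd step.} We construct a convex operator $T$ on $\bL$ with
$T(Xv)=Sv$. For $w\in\bL$ consider the family
\[
\mathcal S(w):=\big\{(1-t)Su+t\,g(\cdot,z):\
u\in W,\ z\in\bL,\ 0<t\le1,\ (1-t)Xu+tz=w\big\}.
\]
Let $Tw$ be its essential infimum, that is, its greatest lower bound for the
a.e.\ order. The choice $t=1$ gives $0\le Tw\le g(\cdot,w)$.

Let $\gamma_i\in\mathcal S(w_i)$ correspond to $(u_i,z_i,t_i)$, $i=1,2$, and
let $\lambda_1,\lambda_2>0$ have sum $1$. Define $t,z,u$ by
\[
t=\sum\lambda_it_i,\qquad tz=\sum\lambda_it_iz_i,\qquad
(1-t)u=\sum\lambda_i(1-t_i)u_i,
\]
with $u=0$ if $t=1$. Since $S$ and $g(x,\cdot)$ are convex,
\[
T\Big(\sum\lambda_iw_i\Big)\le(1-t)Su+t\,g(\cdot,z)\le\sum\lambda_i\gamma_i.
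\]
Taking the essential infimum over $\gamma_1$ and then over $\gamma_2$ shows
that $T$ is convex.

Let $v\in W$. If $(1-t)Xu+tz=Xv$, then $z=Xu'$ for $u':=(v-(1-t)u)/t$, whence
\[
Sv\le(1-t)Su+t\,Su'\le(1-t)Su+t\,g(\cdot,z).
\]
Thus $Sv\le T(Xv)$. The choice $u=v$, $z=Xv$, $t=1/k\to0$ gives equality.

\smallskip
\noindent{\bf 3rd step.} Lemma \ref{operator} now provides $f$ with
$Sv=f(\cdot,Xv)$ for all $v\in W$. Let $u|_A\in W^{1,p}_{X;\rm loc}(A)$, let
$A'\Subset A$ be open, and take $\zeta\in C^\infty_c(A)$ equal to $1$ on $A'$.
By (a) and ($W_1$),
\[
F(u,A')=F(\zeta u,A')=\int_{A'}f(x,Xu)\,dx.
\]
By (b), we may let $A'$ increase to $A$.
\end{proof}

\section{$\Gamma$-convergence of functionals depending on vector fields}
\label{secgamma}

\subsection{$\Gamma$-convergence in metric spaces}
Let $Y$ be a metric space. Functions $G_h:Y\to[0,\infty]$
\emph{$\Gamma$-converge} to $G$ if, for every $y\in Y$,
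\[
\inf_{y_h\to y}\limsup_{h\to\infty}G_h(y_h)\le G(y)\le
\inf_{y_h\to y}\liminf_{h\to\infty}G_h(y_h).
\]
In that case every $y$ has a \emph{recovery sequence}, namely a sequence
$y_h\to y$ with $G_h(y_h)\to G(y)$; see \cite[Proposition 8.1]{DM}.

\begin{teo}[{\cite[Theorem 8.5]{DM}}]\label{abstract}
If $Y$ is a separable metric space, every sequence $G_h:Y\to[0,\infty]$ has a
$\Gamma$-convergent subsequence.
\end{teo}

Indeed, it is enough to make $\inf_UG_h$ converge for each $U$ in a countable
base of $Y$.

\subsection{The compactness theorem}\label{secmain}
We come to the main theorem of \cite[Section 4.2]{MPSC}, again without (LIC).

\begin{teo}\label{main}
Let $(f_h)_h\subset I_{m,p}(\Om,c_0,c_1)$. There are a subsequence, not
relabelled, and $f\in I_{m,p}(\Om,c_0,c_1)$ such that the functionals in
\eqref{Ff} satisfy
\[
F_f(\cdot,A)=\Gamma(L^p(\Om))\text{-}\lim_{h\to\infty}F_{f_h}(\cdot,A)
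\qquad\text{for every }A\in\mA.
\]
\end{teo}

The subsequence and the integrand come from the next proposition. For $z\in\bL$
and a bounded continuous function $\vf$ on $\Om$, put
\[
E_h(z,\vf):=\int_\Om\vf(x)\,f_h(x,z(x))\,dx.
\]

\begin{prop}\label{density}
There are a subsequence, not relabelled, and $f\in I_{m,p}(\Om,c_0,c_1)$ with
the following property. For every $w\in\bL$ there is a sequence $w_h\toX w$
such that
\begin{equation}\label{opt}
\int_\Om\vf\,f(x,w)\,dx=\lim_{h\to\infty}E_h(w_h,\vf)
\le\liminf_{h\to\infty}E_h(z_h,\vf)
\end{equation}
for all $\vf\in\Phi(\Om)$ and all sequences $z_h\toX w$.
\end{prop}

\begin{proof}
Let $\Phi_0$ be a countable, uniformly dense subset of $\Phi(\Om)$. By Lemma
\ref{norm}, Theorem \ref{abstract} and a diagonal argument, we may assume that
$E_h(\cdot,\vf)$ $\Gamma$-converges in $(\bL,\|\cdot\|_X)$ to some
$E(\cdot,\vf)$ for every $\vf\in\Phi_0\cup\{1\}$. These limits are finite by
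($I_3$). For each $w\in\bL$, fix a recovery sequence $w_h\toX w$ for $E(w,1)$.

\smallskip
\noindent{\bf 1st step.} We show that the energy densities $f_h(\cdot,w_h)$
converge and are locally optimal. Let $\vf\in\Phi(\Om)$ and $z_h\toX w$. Then
$y_h:=w_h+\vf(z_h-w_h)\toX w$ by Lemma \ref{norm}\,(ii), and convexity gives
\[
E_h(y_h,1)\le E_h(w_h,1)-E_h(w_h,\vf)+E_h(z_h,\vf).
\]
Since $\liminf_hE_h(y_h,1)\ge E(w,1)=\lim_hE_h(w_h,1)$, it follows that
\begin{equation}\label{key}
\limsup_{h\to\infty}\big[E_h(w_h,\vf)-E_h(z_h,\vf)\big]\le0.
\end{equation}
If $\vf\in\Phi_0$, we can take for $(z_h)_h$ a recovery sequence for
$E(w,\vf)$, and we get
\[
\limsup_{h\to\infty}E_h(w_h,\vf)\le E(w,\vf)
\le\liminf_{h\to\infty}E_h(w_h,\vf).
\]
The functions $f_h(\cdot,w_h)$ are bounded in $L^1(\Om)$, and the span of
$\Phi_0$ is uniformly dense in $C_c(\Om)$. Hence $\lim_hE_h(w_h,\vf)$ exists
for every $\vf\in C_c(\Om)$. By the Riesz theorem it defines a non-negative
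Radon measure $\mu_w$, and \eqref{key} becomes
\begin{equation}\label{mu}
\int_\Om\vf\,d\mu_w=\lim_{h\to\infty}E_h(w_h,\vf)
\le\liminf_{h\to\infty}E_h(z_h,\vf)
\end{equation}
for all $\vf\in\Phi(\Om)$ and all $z_h\toX w$.

\smallskip
\noindent{\bf 2nd step.} We identify $\mu_w$. The choice $z_h=w$ in \eqref{mu}
gives $\mu_w\le c_1(1+|w|^p)\,dx$. By the Radon--Nikodym theorem,
\[
\mu_w=Tw\,dx\qquad\text{with}\qquad0\le Tw\le c_1(1+|w|^p).
\]
Given $w,w'\in\bL$ and $t\in[0,1]$, apply \eqref{mu} at $(1-t)w+tw'$ with
$z_h=(1-t)w_h+tw'_h$. By the convexity of $f_h$,
\[
\int_\Om\vf\,T\big((1-t)w+tw'\big)\,dx
\le\int_\Om\vf\,\big[(1-t)\,Tw+t\,Tw'\big]\,dx
\qquad\forall\,\vf\in\Phi(\Om).
\]
So $T$ is convex, and Lemma \ref{operator} yields $Tw=f(\cdot,w)$, where $f$
satisfies ($I_1$), ($I_2$) and the upper bound in ($I_3$). Now \eqref{mu} is
\eqref{opt}.

It remains to check the lower bound. Since $c_0\|w_h\|_p^p\le E_h(w_h,1)$, the
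sequence $(w_h)_h$ is bounded in $L^p$. By Lemma \ref{norm}\,(iii) it converges
to $w$ weakly in $L^p$. Therefore, for all $\vf\in\Phi(\Om)$,
\[
c_0\int_\Om\vf\,|w|^p\,dx\le\liminf_{h\to\infty}c_0\int_\Om\vf\,|w_h|^p\,dx
\le\int_\Om\vf\,f(x,w)\,dx.
\]
Taking $w\in\Q^m$ and using the continuity of $f(x,\cdot)$, we get
$f(x,\eta)\ge c_0|\eta|^p$ for a.e.\ $x$ and all $\eta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the subsequence and the integrand of Proposition \ref{density}, and fix
$A\in\mA$ and $u\in L^p(\Om)$. When $u|_A\in\WX(A)$, we denote by $w\in\bL$ the
field equal to $Xu$ on $A$ and to $0$ elsewhere.

\smallskip
\noindent{\bf 1st step: the lower bound.} Let $u_h\to u$ in $L^p(\Om)$ with
$\liminf_hF_{f_h}(u_h,A)<\infty$. Then $u|_A\in\WX(A)$ by ($I_3$) and ($W_2$).
Replacing by $u$ each $u_h$ of infinite energy does not increase the lower
limit, so we may assume that $u_h|_A\in\WX(A)$ for all $h$.

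Given $\vf\in\Phi(A)$, choose $\zeta\in C^\infty_c(A)$ equal to $1$ on the open
set $\{\vf>0\}$, and put
\[
z_h:=w+X\big(\zeta(u_h-u)\big).
\]
By ($W_1$), $z_h=Xu_h$ on $\{\vf>0\}$, and $z_h\toX w$ by Lemma
\ref{norm}\,(i). Thus \eqref{opt} gives
\[
\int_A\vf\,f(x,Xu)\,dx\le\liminf_{h\to\infty}F_{f_h}(u_h,A).
\]
Letting $\vf\to1$ pointwise on $A$, we obtain
$F_f(u,A)\le\liminf_hF_{f_h}(u_h,A)$.

\smallskip
\noindent{\bf 2nd step: the upper bound.} We may assume that $u|_A\in\WX(A)$.
By Definition \ref{defnorm}, the sequence in \eqref{opt} has the form
$w_h=w+Xv_h+r_h$, with $v_h\in\WX(\Om)$ and $\|v_h\|_p+\|r_h\|_p\to0$. Given
$\vf\in\Phi(A)$, put $u_h:=u+\vf v_h$. Then $u_h\to u$ in $L^p(\Om)$ and, on
$A$,
\[
Xu_h=\vf\,w_h+(1-\vf)(w+s_h),\qquad
\text{where}\quad s_h:=\frac{v_hX\vf-\vf\,r_h}{1-\vf}.
\]
Since $\max\vf<1$, we have $\|s_h\|_p\to0$. By ($I_2$) and ($I_3$),
\[
F_{f_h}(u_h,A)\le E_h(w_h,\vf)+c_1\int_A(1-\vf)\big(1+|w+s_h|^p\big)\,dx,
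\]
and so, by \eqref{opt},
\[
\limsup_{h\to\infty}F_{f_h}(u_h,A)
\le F_f(u,A)+c_1\int_A(1-\vf)\big(1+|w|^p\big)\,dx.
\]
The last integral tends to $0$ as $\vf\to1$ pointwise on $A$. Hence the infimum
of $\limsup_hF_{f_h}(u_h,A)$ over all sequences $u_h\to u$ is at most
$F_f(u,A)$.
\end{proof}

\begin{oss}\label{smooth}
In \cite{MPSC} the conclusion is also obtained for the functionals
$\tilde F_h(u,A)$ equal to $\int_Af_h(x,C\,Du)\,dx$ if
$u|_A\in W^{1,1}_{\rm loc}(A)$, and to $\infty$ otherwise. This version follows
from Theorem \ref{main}, and so does the one with $C^1(A)$ in place of
$W^{1,1}_{\rm loc}(A)$.

Indeed, $\tilde F_h\ge F_{f_h}$ by ($I_3$), which gives the lower bound. For
the upper bound, let $(u_h)_h$ be a recovery sequence for $F_f(u,A)<\infty$.
The functional $v\mapsto\int_Af_h(x,Xv)\,dx$ is convex and bounded on bounded
subsets of $\WX(A)$, hence continuous. By Theorem \ref{MS}, for large $h$ we
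can replace $u_h$ on $A$ by a function of $C^1(A)\cap\WX(A)$ at $L^p$-distance
less than $1/h$, changing the energy by less than $1/h$.
\end{oss}

\begin{oss}
The hypothesis $c_0>0$, under which the theorem is announced in the
introduction of \cite{MPSC}, is necessary: if $X=D$ and $f_h=0$, the
$\Gamma$-limit vanishes on all of $L^p(\Om)$. In the proof of Theorem
\ref{main} we used it only to bound $f$ from below and to show that
$u|_A\in\WX(A)$ in the first step. So for $c_0=0$ the same proof shows that the
$\Gamma$-limit exists and equals $\int_Af(x,Xu)\,dx$ at every $u$ with
$u|_A\in\WX(A)$.
\end{oss}

\end{document}
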